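# Cancelling Poling Noise in the Quantum Frequency Conversion of μs-long Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-step quantum frequency conversion (QFC) from the visible to the telecom band is limited by photon pairs that the pump creates at poling errors. Here we show theoretically that this noise can be cancelled in a single pass, at unchanged efficiency and pump power. The waveguide is divided into $K$ sections by phase shifters that act on the pair emission but not on the conversion. For $M$ equally strong idler modes with attenuation exponent $\Lambda$, we prove that the lowest mean noise at large $K$ is of order $M\Lambda/K$ times the original one. Every local minimum of the noise count rate reaches this order. For the 606 nm to 1552 nm converter of Wengerowsky *et al.*, with assumed values $M=4$ and $\Lambda=0.25$, 48 sections raise the signal-to-noise ratio of 10 μs pulses from 460 to $2\times10^4$, or to $6\times10^3$ if 5% of the noise cannot be cancelled. These figures are model predictions and have not been measured.

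## I. Introduction

A quantum network that joins multiplexed memories to processing nodes has to bring their photons to a common wavelength, preferably in the telecom band. The photons of cavity-coupled ions last several microseconds, so the converter must add very little noise over a long detection window.

Wengerowsky *et al.* [1] converted such pulses from 606 nm, the wavelength of Pr$^{3+}$:Y$_2$SiO$_5$ memories, to 1552 nm. With a periodically poled lithium niobate waveguide and a 12.5 MHz filter, they obtained 25% device efficiency and a signal-to-noise ratio (SNR) of about 460 for one photon in a 10 μs pulse. The dominant optical noise of such converters is spontaneous parametric down-conversion (SPDC) of the pump, made possible by random errors in the domain walls [2,3].

Several remedies are known besides filtering. Better poling in bulk KTP gave 110 kHz/nm [4], and an unpoled crystal gave 2.0 kHz/nm at 360 W of circulating pump power [5,6]. Two-step conversion avoids the SPDC altogether [7]. Mann *et al.* suggested a resonant signal or an anti-resonant idler [4]. The closest work to ours is that of Yang *et al.* [8], who gained a factor of three by tuning the pump to a minimum of the noise spectrum of their waveguide.

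Our approach combines ideas from other settings. Pair emission from separate sources can interfere destructively [9]. Poled waveguides have been divided into sections with individual heaters in order to improve phase matching [10,11]. In radio engineering, phase-only elements are used to null a finite number of channels, and about two elements per channel are found to be needed [12,13]. That nulling problem corresponds to a lossless idler. An absorbed idler leaves a record at every point of the waveguide, which amounts to infinitely many channels.

In this work, we determine how far phase control can reduce the poling noise in the presence of this absorption. We prove matching upper and lower bounds, show that the optimal order is reached without knowing the poling errors, and give an explicit estimate for small devices.

## II. Proposed Setup and Procedure

A 994 nm pump couples the visible mode $a$ to the telecom mode $b$ with strength $\kappa$, in a waveguide of length $L$. Poling errors also couple $b$ to $M$ idler modes $c_m$ near 2765 nm, with random strengths $g_m(z)$. The idlers may travel in either direction and have power attenuation coefficients $\alpha_m$.

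We divide the waveguide into $K$ poled sections and place a *trimmer* in each unpoled gap. A trimmer adds the same adjustable phase to the pump and to $a$, and none to $b$ or the idlers. The conversion depends only on the phase difference between $a$ and the pump, so it is unaffected. The pair emission follows the pump phase, so in section $k$ it acquires a freely adjustable factor $\varepsilon(z)=\varepsilon_k$ with $|\varepsilon_k|=1$. We treat the trimmers as short and lossless.

At the centre frequency of the filter,

$$\partial_z a=-\kappa b,\qquad \partial_z b=\kappa a+\varepsilon(z)\sum_m g_m(z)\,c_m^\dagger(z).\tag{1}$$

The noise is of order $10^{-6}$ photons per mode, so we work to first order in $g_m$. At full conversion, $\kappa L=\pi/2$,

$$b(L)=a(0)+\sum_m\int_0^L\varepsilon(z)\,c_m^\dagger(z)\,dW_m(z),\qquad dW_m=\sin\!\Big(\frac{\pi z}{2L}\Big)g_m\,dz.\tag{2}$$

The sine describes the back-conversion of noise to the visible [3]. We absorb the propagation phases into $g_m$ and write $|m,z\rangle=c_m^\dagger(z)|0\rangle$. The noise per mode, in photons per second and hertz, is then

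$$n=\|\Psi\|^2,\qquad \Psi=\sum_m\int\varepsilon\,|m,z\rangle\,dW_m,\qquad \langle m,z|m',z'\rangle=\delta_{mm'}e^{-\alpha_m|z-z'|/2}.\tag{3}$$

For a fixed filter and detection window, the SNR is proportional to $1/n$.

We take the $W_m$ to be independent circular Gaussian processes with independent increments and

$$\mathbb E|dW_m|^2=\frac{2n_m}{L}\sin^2\!\Big(\frac{\pi z}{2L}\Big)dz.\tag{4}$$

This is the random-duty-cycle model [2] in the limit where a section contains many domain walls and several beat lengths between idler modes. It neglects deterministic emission from the section edges, which apodization can reduce. Expectations refer to the ensemble of fabricated waveguides. For phases chosen independently of the errors, the mean noise is $n_0=\sum_m n_m$.

Unless stated otherwise, we place the gaps so that each section carries the variance $n_m/K$ in mode $m$. We write $A_k\in\mathbb C^M$ for the increment of $W$ over section $k$, and $\psi_k$ for the state emitted by that section, so that $\Psi=\sum_k\varepsilon_k\psi_k$.

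The errors are static, so the device is calibrated once. With the input blocked, one adjusts the trimmers to minimize the noise count rate. Since $n$ is a Hermitian form in the $\varepsilon_k$, it can also be determined from $K^2$ count rates and minimized offline.

## III. Results

We use two tools. The first applies to any source $dS_m$ whose running sums $S_m(z)$ vanish before its beginning and after its end:

$$\Big\|\sum_m\int|m,z\rangle\,dS_m\Big\|^2=\sum_m\int\frac{\alpha_mq^2\,|\hat S_m(q)|^2}{q^2+\alpha_m^2/4}\frac{dq}{2\pi}\le\sum_m\alpha_m\int|S_m|^2dz.\tag{5}$$

The equality is the Fourier representation of the kernel in Eq. (3), after an integration by parts.

The second is Gordon's inequalities [14]. For a real $r\times d$ matrix $G$ with independent standard Gaussian entries,

$$\mathbb E\|G\|\le\sqrt r+\sqrt d,\qquad \mathbb E\,\sigma_{\min}(G)\ge\sqrt r-\sqrt d,\qquad \mathbb E\min_{\|x\|_2=1}\|Gx\|_1\ge\sqrt{2/\pi}\,r-\sqrt{rd}.\tag{6}$$

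We apply them to a standard complex Gaussian matrix $Z$ through $G=\sqrt2\,[\mathrm{Re}\,Z,\,-\mathrm{Im}\,Z]$. For a unit vector $w$, the real and imaginary parts of $Zw$ both have the form $Gx/\sqrt2$ with unit $x$. Hence $\sigma_{\min}(G)\le\|Zw\|_2\le\|G\|$ and $\|Zw\|_1\ge\min_x\|Gx\|_1$.

First, we bound the noise left by the calibration, whichever local minimum it finds.

**Result 1.** *Let $K\ge72M$, $\hat n=\max_m n_m$ and $\Lambda=\max_m\alpha_mL$. Let $n_{\rm loc}$ be the largest value of $n$ at any local minimum over the phases. There is an absolute constant $C$ such that*

$$\mathbb E\,n_{\rm loc}\le C\,\frac{M^2\hat n\,\Lambda}{K}+\sqrt2\,n_0\,e^{-K/128}.\tag{7}$$

*If $\Lambda=0$, then $n_{\rm loc}=0$ with probability at least $1-e^{-K/64}$.*

For equally strong modes, the first term is $Cn_0M\Lambda/K$. The proof has three steps.

*Step 1: a bound for a given waveguide.* Call a block $I$ of consecutive sections *balanced* if

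$$\sum_{k\in T}|w^\dagger A_k|\le\sum_{k\in I\setminus T}|w^\dagger A_k|\quad\text{for all }w\in\mathbb C^M\text{ and all }T\subset I\text{ with }|T|\le2M.\tag{8}$$

This is a null-space property of the kind used in compressed sensing [15]. Suppose that the sections are partitioned into balanced blocks. For $k\in I$, let $z_I$ be the end of the block and write

$$\psi_k=\sum_mA_{km}|m,z_I\rangle+\chi_k,\qquad H=\max_{|\omega_k|=1}\Big\|\sum_{k=1}^K\omega_k\chi_k\Big\|^2.$$

Averaging over random $\omega_k$ shows that $\sum_k\|\chi_k\|^2\le H$. We claim that $n\le4H$ at every local minimum.

Put $\lambda_k=\langle\Psi,\varepsilon_k\psi_k\rangle$, so that $n=\sum_k\lambda_k$. Replace $\varepsilon_k$ by $\varepsilon_ke^{it_k}$ and expand to second order. At a local minimum the $\lambda_k$ are real, and

$$\sum_k\lambda_kt_k^2\le\Big\|\sum_kt_k\varepsilon_k\psi_k\Big\|^2\quad\text{for all real }t.\tag{9}$$

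We take a trace of this inequality over a subspace, as in analyses of low-rank semidefinite programs [16]. Let $I_+=\{k\in I:\lambda_k>0\}$. The real vectors $t$ supported on $I_+$ with $\sum_kt_k\varepsilon_kA_k=0$ form a subspace of codimension at most $2M$ in $\mathbb R^{I_+}$. On this subspace, $\psi_k$ may be replaced by $\chi_k$ in Eq. (9).

Let $\pi_k\in[0,1]$ be the diagonal entries of the projector onto the subspace. Summing Eq. (9) over an orthonormal basis gives

$$\sum_{I_+}\pi_k\lambda_k\le D_I,\qquad D_I=\sum_{I}\|\chi_k\|^2.$$

Since $\sum_{I_+}(1-\pi_k)\le2M$, it follows that $\sum_{I_+}\lambda_k\le D_I+\sum_T\lambda_k$. Here $T$ indexes the $2M$ largest $\lambda_k$ in $I_+$, or all of them if there are fewer. Therefore

$$\sum_I\lambda_k=2\sum_{I_+}\lambda_k-\sum_I|\lambda_k|\le2D_I+\sum_T|\lambda_k|-\sum_{I\setminus T}|\lambda_k|.$$

Now $|\lambda_k|=|w^\dagger A_k+\langle\Psi,\chi_k\rangle|$, with the same vector $w$ throughout the block. Equation (8) and the triangle inequality give $\sum_I\lambda_k\le2D_I+\sum_I|\langle\Psi,\chi_k\rangle|$. Summing over the blocks, we obtain

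$$n\le2H+\sqrt{nH},\qquad\text{and hence}\qquad n\le4H.\tag{10}$$

*Step 2: long blocks are balanced.* Consider a block of $s\ge72M$ sections. Condition (8) is unchanged by rescaling the modes, so we may take the $A_k$ as the rows of a standard complex Gaussian $s\times M$ matrix.

A sum of $2M$ moduli of entries of a vector is at most $\sqrt{2M}$ times its Euclidean norm. The block is therefore balanced if

$$F=\min_x\|Gx\|_1-2\sqrt{2M}\,\|G\|\ge0.$$

Equation (6) with $d=2M\le s/36$ gives $\mathbb EF\ge(\sqrt{2/\pi}-\tfrac12-\tfrac1{18})s>0.242\,s$. As a function of $G$, $F$ has Lipschitz constant at most $\sqrt s+2\sqrt{2M}\le\frac43\sqrt s$. Gaussian concentration yields

$$\Pr(\text{block not balanced})\le\exp\!\big(-\tfrac{9}{32}\,0.242^2\,s\big)\le e^{-s/64}.\tag{11}$$

If $\Lambda=0$, all $\chi_k$ vanish. Applying Eqs. (10) and (11) to the whole device as one block proves the last statement of Result 1.

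*Step 3: choice of the partition.* Suppose that the whole device is balanced. Starting from it, split a block into two halves, as evenly as possible, whenever both halves are balanced and have at least $72M$ sections. All final blocks are then balanced. A block of size $s\ge144M$ can be final only if one of its halves is unbalanced, which has probability at most $2e^{-(s-1)/128}$.

The source of $\sum_k\omega_k\chi_k$ has total zero in each block, so Eq. (5) applies. Inside a block $I$ of size $s$, its running sum is $\sum_{k\in I}\omega_kA_k(z)$, where $A_k(z)$ is the part of $A_k$ accumulated up to $z$. Let $\mathcal A_I(z)$ be the matrix with these rows. Then

$$H\le\frac\Lambda L\sum_{I\ \rm final}\int_I s\,\|\mathcal A_I(z)\|^2\,dz.$$

Each $\mathcal A_I(z)$ is a standard Gaussian matrix with rescaled rows and columns, and its entries have variance at most $\hat n/K$. Since $s\ge M$, Eq. (6) and Gaussian concentration give $(\mathbb E\|\mathcal A_I\|^4)^{1/2}\le C_1s\hat n/K$ with an absolute constant $C_1$.

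The candidate blocks that contain a given $z$ have distinct sizes, and only one of them is smaller than $144M$. Applying the Cauchy–Schwarz inequality to each candidate, we find that the mean of $H$ on this event is at most

$$C_1\frac{\hat n\Lambda}{K}\Big[(144M)^2+\sqrt2\sum_{s\ge1}s^2e^{-(s-1)/256}\Big].$$

The series converges, which gives the first term of Eq. (7).

If the whole device is unbalanced, we use Eq. (9) with a single nonzero $t_k$. It gives $n_{\rm loc}\le X=\sum_k\|\psi_k\|^2$. This is a positive quadratic form in circular Gaussian variables with mean $n_0$, so $\mathbb EX^2\le2n_0^2$. The Cauchy–Schwarz inequality and Eq. (11) give the second term. ∎

We then show that no other layout or calibration improves this order.

**Result 2.** *Let $n_m=n_0/M$ and $\alpha_m=\alpha=\Lambda/L$ for all $m$, and let $K\ge M\max(1,\Lambda)$. For any section boundaries fixed before fabrication,*

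$$\mathbb E\min_\varepsilon n\ge\frac{n_0}{2\times10^4}\,\frac{M\Lambda}{K}.\tag{12}$$

To prove this, define $x(z)=\int_0^ze^{-\alpha(z-z')/2}\varepsilon\,dW(z')\in\mathbb C^M$. Direct integration reproduces the kernel of Eq. (3) and shows that

$$n=\|x(L)\|^2+\alpha\int_0^L\|x\|^2dz.$$

Let $s=\lceil M/8\rceil$, and divide $[L/2,L]$ into $J=\lceil2K/s\rceil$ cells of length $h=L/(2J)$. At most $K/s$ cells contain $s$ or more boundaries in their interior. At least $J/2$ cells therefore meet at most $s$ sections.

In such a cell, starting at $z_0$, put $\phi=\sin[\pi(z-z_0)/h]$ and $y=\int\phi\,\varepsilon\,dW$. Since $\varepsilon\,dW=dx+\frac\alpha2x\,dz$, integration by parts gives $y=\int(\frac\alpha2\phi-\phi')\,x\,dz$. Hence

$$\|y\|^2\le\frac h2\Big(\frac{\pi^2}{h^2}+\frac{\alpha^2}{4}\Big)\int_{\rm cell}\|x\|^2dz.$$

On the other hand, $y=\sum_k\varepsilon_k\sqrt{v_k}\,Z_k$, where the $Z_k$ are at most $s$ independent standard Gaussian vectors in $\mathbb C^M$. By Eq. (4), $\sum_kv_k\ge n_0h/(2ML)$. For every choice of phases, $\|y\|^2\ge\sigma_{\min}^2(Z)\sum_kv_k$.

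If $M\le8$, there is a single column and $\mathbb E\sigma_{\min}^2=M$. Otherwise $2s\le M/2$, and Eq. (6) gives $\mathbb E\sigma_{\min}^2\ge(1-2^{-1/2})^2M>M/12$. Summing over these cells,

$$\mathbb E\min_\varepsilon n\ge\frac{n_0\Lambda J}{24\,(4\pi^2J^2+\Lambda^2/4)}\ge\frac{n_0\Lambda}{960\,J},$$

where we used $J\ge2K/M\ge2\Lambda$. The bound $J\le17K/M$ completes the proof. ∎

Finally, the constants above are too loose to assess a real device, so we derive an explicit bound for small $K$. Call a block *closable* if some phases give $\sum_{k\in I}\varepsilon_kA_k=0$.

**Result 3.** *Divide the device into $P$ blocks of $B\ge2M+2$ sections, so that $K=PB$. All blocks are closable with probability at least $p^P$, where*

$$p=\frac{B-1}{B-1-M}\prod_{i=1}^M\frac{B-1-2i}{B-2i}.\tag{13}$$

*Conditioned on this event,*

$$\mathbb E\min_\varepsilon n\le\frac{B^2}{4K(B-1)}\sum_mn_m\alpha_mL.\tag{14}$$

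For Eq. (13) we use the second-moment method. The normalized amplitudes of a block form a standard Gaussian $B\times M$ matrix $Z$. The block is closable if the kernel of $Z^{\mathsf T}$ contains a vector of phases. By unitary invariance, this kernel is independent of $Z^\dagger Z$. It is distributed like the kernel of the matrix $U$ formed by $M$ rows of a Haar-random $B\times B$ unitary.

For a unit vector $e$, the vector $\xi=Ue$ has density

$$d_B(1-\|\xi\|^2)^{B-M-1},\qquad d_B=\frac{\Gamma(B)}{\pi^M\Gamma(B-M)}.$$

For a unit vector $e'\perp e$, we have $Ue'=(1-\xi\xi^\dagger)^{1/2}\xi'$, where $\xi'$ is independent of $\xi$ and has the corresponding density for $B-1$. The joint density of $(Ue,Ue')$ is thus

$$d_Bd_{B-1}\big[(1-\|\xi\|^2)(1-\|\xi'\|^2)\big]^{B-M-2}\le d_Bd_{B-1}.$$

For two unit vectors with squared overlap $Y$, a linear change of variables multiplies this bound by $(1-Y)^{-M}$.

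Let $V_r$ be the fraction of phase vectors with $\|U\varepsilon\|\le r\sqrt B$. We apply $\Pr(V_r>0)\ge(\mathbb EV_r)^2/\mathbb EV_r^2$ and let $r\to0$. Compactness of the set of phases gives

$$\Pr(\text{closable})\ge\frac{d_B/d_{B-1}}{\mathbb E(1-Y)^{-M}},\qquad Y=\frac1{B^2}\Big|\sum_{k=1}^Be^{i\theta_k}\Big|^2,\tag{15}$$

where the $\theta_k$ are independent and uniform, and $d_B/d_{B-1}=(B-1)/(B-1-M)$.

Differentiating with respect to the $\theta_k$ gives $\Delta Y=2/B-2Y$. With $\Sigma=\sum_ke^{i\theta_k}$, the Cauchy–Schwarz inequality also gives

$$|\nabla Y|^2=\frac4{B^4}\Big[B|\Sigma|^2-\sum_k\big(\mathrm{Re}\,e^{i\theta_k}\bar\Sigma\big)^2\Big]\le\frac4BY(1-Y).$$

Integration by parts reads $\mathbb E[Y^j\Delta Y]=-j\,\mathbb E[Y^{j-1}|\nabla Y|^2]$, and therefore $(B+2j)\,\mathbb EY^{j+1}\le(1+2j)\,\mathbb EY^j$. In terms of rising factorials, $\mathbb EY^j\le(\tfrac12)_j/(\tfrac B2)_j$. Gauss's summation formula, valid for $B>2M+1$, yields

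$$\mathbb E(1-Y)^{-M}\le{}_2F_1\big(M,\tfrac12;\tfrac B2;1\big)=\prod_{i=1}^M\frac{B-2i}{B-1-2i}.$$

Together with the independence of the blocks, this proves Eq. (13).

For Eq. (14), we choose the closing phases by a rule that treats the sections of a block symmetrically. For example, we permute the sections at random, apply any fixed measurable rule, and undo the permutation.

Fix a mode $m$ and put $v=n_m/K$. The variables $y_k=\varepsilon_kA_{km}$ are exchangeable and sum to zero. Closability is independent of $Z^\dagger Z$, so the conditioning leaves $\mathbb E|y_k|^2=v$. It follows that $\mathbb E\,y_k\bar y_l=-v/(B-1)$ for $k\ne l$.

Consider a point where a fraction $t$ of the variance of section $j+1$ has accumulated. The running sum $S_m$ equals $y_1+\dots+y_j+ty_{j+1}$ plus a phase times a Brownian bridge. The bridge has variance $t(1-t)v$ and is independent of all $A_k$. With $\tau=j+t$,

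$$\mathbb E|S_m|^2=v\,\frac{\tau(B-\tau)-t(1-t)}{B-1}\le\frac{vB^2}{4(B-1)}.$$

Inserting this into Eq. (5) proves Eq. (14). ∎

## IV. Discussion and Outlook

We now apply Result 3 to the converter of Ref. [1]. Its figure of merit $\mu_1$, the input photon number that gives an SNR of one, grows by $2.17\times10^{-4}$ per microsecond of pulse length after dark-count subtraction. With the reported window and efficiencies, this corresponds to about 57 noise photons per second behind the waveguide. The noise bandwidth is about 19 MHz, so $n\approx3\times10^{-6}$. We take this value as the ensemble mean.

Reference [1] does not report the idler modes or their loss. For illustration we assume $M=4$ and $\Lambda=0.25$, which is 0.23 dB/cm over 48 mm. We also allow a fraction $f$ of the noise to be independent of these modes and unaffected by the trimmers. It includes further guided or radiated idlers, Raman scattering and fluorescence.

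For $B=16$, Eq. (13) gives $p>0.914$, and Eq. (14) reduces the treated noise by a factor of at least $15P$. Table I lists the resulting values.

**TABLE I.** Lower bounds within the model, for one input photon in a 10 μs pulse and the filter of Ref. [1]. The SNR refers to the mean noise of closable waveguides at their best setting, without dark counts.

| Sections $K$ | Closable fraction | SNR, $f=0$ | SNR, $f=0.05$ |
|---|---|---|---|
| Ref. [1], measured | n/a | 460 | 460 |
| 16 | 0.91 | 6900 | 4000 |
| 48 | 0.76 | 20700 | 6400 |
| 96 | 0.58 | 41400 | 7500 |

At a memory retrieval efficiency of 10%, Ref. [1] finds that the converter limits the cross-correlation $g^{(2)}$ to $1+0.1\,\mathrm{SNR}=47$. With 48 sections and $f=0.05$, this limit rises to about 640.

The prediction also improves on the best results we know for poled single-step converters. For any $f\le0.2$, 16 sections exceed the threefold suppression of Ref. [8]. They also bring the noise below that of bulk KTP [4], which is $9\times10^{-7}$ per mode. An ideal anti-resonant idler cavity gives the Airy factor $(1-e^{-\Lambda})/(1+e^{-\Lambda})\approx\Lambda/2$, whereas the trimmed noise continues to fall as $1/K$.

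For $f=0$, 96 sections reach about $3\times10^{-8}$ per mode with 200 mW of pump power. This is close to, but not below, the $2\times10^{-8}$ measured with an unpoled crystal at 360 W [5,6]. We claim no advantage in noise over that device or over two-step converters at these section numbers.

Long photons suit the scheme well. At a detuning $\nu$ from the filter centre, the cancelled amplitudes change by a relative amount of order $2\pi\nu\tau_g$, where $\tau_g<1$ ns is the group-delay difference between the fields. Within the 12.5 MHz passband, we estimate an added noise of order $10^{-3}n_0$ or less. Leakage through the filter wings counts towards $f$.

Three practical points remain open:

- The values of $M$, $\Lambda$ and $f$ have to be measured. The model (4) also fails once the sections become shorter than the idler beat lengths.
- Existing sectioned waveguides control only the conversion phase [10,11]. A trimmer needs additional actuators with different dispersion, and we have not designed one.
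- Trimmer loss matters. At 0.02 dB each, 47 trimmers would cost 0.9 dB of efficiency and nearly double the assumed $\Lambda$.

We have shown that, in the standard model of poling disorder, the noise of a single-pass converter is limited by idler absorption and by the number of adjustable phases, and we have determined the optimal scaling with both. This offers a route to interfacing rare-earth memories with narrowband trapped-ion nodes using a single low-power conversion step.
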